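# Exact and asymptotic enumeration of real rational functions with prescribed critical values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapiro and Vainshtein expressed the number $\sharp_n$ of real rational functions of degree $n$ with $2n-2$ given real critical values as a number of labelled chord diagrams. We find the generating function of these numbers in terms of one explicit scalar equation. We extend the solution to any number of complex conjugate pairs of critical values, and we count the connected components of the space of functions whose critical values are all real. When all critical values are real, we also obtain sharp large-degree asymptotics in every genus, together with the limiting distribution of the topological type of the source curve.

## 1. Introduction

A *real cover* is a triple $(C,\tau,f)$, where $C$ is a compact connected Riemann surface, $\tau$ is an antiholomorphic involution, and $f:C\to\mathbb{CP}^1$ is holomorphic and nonconstant with $f\circ\tau=\bar f$. All covers below are *simple*: over each critical value there is exactly one critical point, and it is nondegenerate.

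We count isomorphism classes with weight $1/|\mathrm{Aut}|$. In degree $n\ge3$ the monodromy group is $S_n$, so there are no nontrivial automorphisms and the real structure is unique. We study three numbers.

* $\sharp_{n,p}$ counts real rational functions of degree $n$ with $p$ given pairs of non-real conjugate critical values and $2n-2-2p$ given real ones. Put $\sharp_n=\sharp_{n,0}$. This is the number $\sharp^{\mathbb R}_n$ of [SV], and $\sharp_1=\sharp_2=1$.
* $\widetilde\sharp_n$ counts the orbits of these $\sharp_n$ classes under cyclic shifts of the critical values. Equivalently, it counts the connected components of the space of such classes as the critical values vary [SV, Theorem 2].
* $h_{g,n}$ counts real covers of genus $g$ and degree $n$ with $2n+2g-2$ given real critical values. Thus $h_{0,n}=\sharp_n$.

### Previous results

Shapiro and Vainshtein [SV] identified $\sharp_n$ with a number of labelled chord diagrams. They found $\sharp_n=2,20,406$ and $\widetilde\sharp_n=1,4,55$ for $n=3,4,5$, and counted the labellings of diagrams whose dual tree is a caterpillar. They also suggested that $\sharp_n$ is an exponentially small fraction of the complex Hurwitz number $n^{n-3}(2n-2)!/n!$.

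The combinatorial description was extended to non-real critical values and to higher genus in [NSV, CNS]. Real Hurwitz numbers were expressed as sums over tropical covers in [GMR, MR]. Kazarian, Lando and Natanzon [KLN] found a cut-and-join equation in infinitely many variables that computes $\sharp_n$ recursively.

The best asymptotic result I know is Rau's logarithmic equivalence of real and complex Hurwitz numbers [R], which here reads $\log h_{g,n}\sim 2n\log n$. Logarithmic lower bounds uniform in the genus appear in [DLLY]. These estimates do not determine the exponential factor in $h_{g,n}$.

### New results

For $a=(a_1,a_2,\dots)$, put

$$
K(k)=\sum_{d\ge1}2a_d\,\frac{\cosh d\sigma-\cos dk}{\sigma^2+k^2},\qquad
\Phi_x(a,\sigma)=\frac1{2\pi}\int_{\mathbb R}\cos(kx)\log\bigl(1+K(k)\bigr)\,dk .
$$

The function $K$ is the Fourier transform of $\kappa(x)=\sum_d a_d\,\sigma^{-1}\sinh\bigl(\sigma(d-|x|)_+\bigr)$. Hence

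$$
\Phi_x=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\,\kappa^{*j}(x)
$$

is a power series in $a$ and $\sigma$. Its coefficients are integrals of piecewise polynomials, and are rational when $x$ is rational. Define formal power series $\sigma=\sigma(a)$ and $Z(x)$ by

$$
\sigma=\Phi_0(a,\sigma),\qquad Z(x)=e^{\sigma x}-x\,\Phi_x(a,\sigma). \tag{1}
$$

The solution is unique because $\Phi_0(0,\sigma)=0$. When $a=(t,0,0,\dots)$, we write

$$
\Phi_x(t,\sigma)=\frac1{2\pi}\int_{\mathbb R}\cos(kx)\,\log\Bigl(1+2t\,\frac{\cosh\sigma-\cos k}{\sigma^2+k^2}\Bigr)dk .
$$

**Theorem 1.** *Take $a=(t,0,0,\dots)$, so that $\sigma=\Phi_0(t,\sigma)$. Then*

$$
\sum_{n\ge1}n\,\sharp_n\,\frac{t^{n-1}}{(2n-2)!}=Z(1)=e^{\sigma}-\Phi_1(t,\sigma).
$$

*For $n\ge3$, with $\varphi$ denoting Euler's function,*

$$
\widetilde\sharp_n=\frac1{2n-2}\Bigl(\sharp_n+\sum_{dq=n-1,\ d>1}\varphi(d)\,d^{2q}\,(2q)!\;[t^q]Z(1/d)\Bigr).
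$$

Expanding (1) gives

$$
\sigma=t-\tfrac13t^2+\tfrac7{20}t^3-\tfrac{25}{84}t^4+\cdots,\qquad
Z(1)=1+t+\tfrac14t^2+\tfrac19t^3+\tfrac{29}{576}t^4+\cdots,
$$

and $Z(x)=1+x^2t+\frac14(2x^2-2x^3+x^4)t^2+\cdots$ for $0<x\le1$. These recover both $2,20,406$ and $1,4,55$.

**Theorem 2.** *Define $r=r(t,\beta)$ by $r=t\,e^{2\beta^2r^2}$, and take*

$$
a_d=\frac{2r}{d}\,J_d'(2d\beta r)\qquad(d\ge1), \tag{2}
$$

*where $J_d$ is the Bessel function. Then, in $\mathbb Q[\beta][[t]]$,*

$$
\sum_{n\ge1}\sum_{p=0}^{n-1}(n-p)\,\sharp_{n,p}\,\frac{t^n\beta^p}{p!\,(2n-2-2p)!}=\sum_{d\ge1}\frac{a_d}{d}\,Z(d). \tag{3}
$$

For fixed $\sigma>0$, the function $\Phi_0(t,\sigma)$ has positive $t$-derivative and increases from $0$ to $\infty$ on $t\ge0$. So the equation $\Phi_0(T(\sigma),\sigma)=\sigma$ defines a real analytic function $T:(0,\infty)\to(0,\infty)$.

For $g\ge2$, put $\mu_g=\sum1/|\mathrm{Aut}\,\Gamma|$. The sum is over connected trivalent multigraphs with $2g-2$ vertices; loops are allowed, and automorphisms act on half-edges. For example, $\mu_2=5/24$.

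**Theorem 3.** *The function $T$ has a smallest positive critical point $\sigma_*$, and $T''(\sigma_*)<0$. Put*

$$
\rho=T(\sigma_*),\qquad
\Lambda=\rho\sqrt{\frac{2\rho}{|T''(\sigma_*)|}}\;\Bigl(e^{\sigma_*}-\partial_\sigma\Phi_1(\rho,\sigma_*)\Bigr).
$$

*Then $1<\rho\le6$ and $\Lambda>0$. As $n\to\infty$ with $g$ fixed,*

$$
\frac{\sharp_n}{(2n-2)!}=\frac{\Lambda}{2\sqrt\pi}\,n^{-5/2}\rho^{-n}\bigl(1+O(n^{-1})\bigr),
$$

$$
\frac{h_{1,n}}{(2n)!}=\frac{1}{4n}\,\rho^{-n}\bigl(1+O(n^{-1/2})\bigr),
$$

$$
\frac{h_{g,n}}{(2n+2g-2)!}=\frac{\mu_g\,(2\Lambda)^{1-g}}{\Gamma\bigl(\frac{3g-3}2\bigr)}\,n^{(3g-5)/2}\rho^{-n}\bigl(1+O(n^{-1/2})\bigr)\qquad(g\ge2).
$$

*For a uniformly random cover counted by $h_{g,n}$, the topological type of $C/\tau$ has a limit law.*

* *For $g=1$, it is an annulus or a Möbius band, each with probability $1/2$.*
* *For $g\ge2$, choose a trivalent multigraph $\Gamma$ as above with probability $1/(\mu_g|\mathrm{Aut}\,\Gamma|)$. Thicken it to a surface using independent uniform cyclic orders at the vertices, and twist each edge independently with probability $1/2$.*

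*In particular, the probability that $C/\tau$ is orientable, that is, that the real curve is separating, tends to $2^{-g}$.*

By Stirling's formula, the fraction of complex rational functions with given real critical values that are real is therefore asymptotic to

$$
\frac{\Lambda}{\sqrt2}\,n\,(e\rho)^{-n}.
$$

This confirms the suggestion of [SV] and gives the exact rate. Numerically, $\sigma_*\approx2.02$, $\rho\approx1.614$ and $\Lambda\approx24.4$. These decimals are not certified and are not used in the proofs.

The method is to average over the positions of the real critical values. This turns the count into a nonlinear integral equation, which we solve by a Wiener–Hopf factorization.

## 2. From covers to volumes

### 2.1. Gluing

We use the standard description of real covers by involutions; compare [GMR]. Identify $\mathbb{RP}^1$ with $\mathbb T=\mathbb R/\mathbb Z$.

Cut $C$ along $f^{-1}(\mathbb T)$. This gives a possibly disconnected cover $X$ of the closed upper hemisphere, unbranched along the boundary, together with its mirror image $\bar X$. Away from the critical values, a point $x\in\partial X$ is glued to $\overline{\gamma(x)}$, where $\gamma$ is a continuous fibre-preserving involution. Conversely, $(X,\gamma)$ determines the real cover, and the two have the same automorphisms. Moreover, $C/\tau=X/\gamma$.

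The monodromy around a real critical value is the product $\gamma_-\gamma_+$ of the involutions on its two sides. If this product is a transposition $(ij)$, both involutions commute with it. They therefore agree outside $\{i,j\}$, one of them fixes $i$ and $j$, and the other exchanges them. The converse is clear.

Consequently, if there are $m$ real critical values, $\gamma$ glues $m/2$ pairs of disjoint closed arcs of $\partial X$, and possibly some whole boundary circles. The endpoints of the pairs of arcs project to the $m$ critical values. No arc is glued to itself, since $\gamma$ preserves orientation and length. Lengths are pulled back from $\mathbb T$, so a boundary circle of degree $d$ has length $d$.

The number of covers depends only on how many critical values are real and non-real. The space of $m$-element subsets of $\mathbb T$ has volume $1/m!$. Integrating over that space gives the following.

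**Volume principle.** *The weighted number of covers, divided by $m!$, is the weighted volume of the space of gluings. Each pair of arcs carries Lebesgue measure in its initial point and its length.*

Gluings in which two endpoints of pairs have the same image in $\mathbb T$ form a null set and can be ignored.

### 2.2. Trees of blocks

Real rational functions are exactly the covers for which $C/\tau$ is a disc. The glued arcs are then $m/2$ disjoint chords of this disc. They cut it into $m/2+1=n-p$ discs, called *blocks*, which form a tree. The boundary of each block is one boundary circle of $X$. Conversely, gluing blocks along arcs according to any tree gives a disc.

Give a block with $n'$ sheets and $p'$ labelled interior branch points the weight $t^{n'}\beta^{p'}/p'!$. Let $a_d$ be the total weight of blocks of boundary length $d$ with a marked boundary point over a fixed point of $\mathbb T$. Marked blocks have no automorphisms. Unmarked blocks, counted with the factor $1/|\mathrm{Aut}|$, have total weight $a_d/d$.

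If $\beta=0$, only the one-sheeted disc contributes, so $a=(t,0,0,\dots)$. In Section 5 we prove (2) in general. Until then, we treat the $a_d$ as independent variables.

Call a tree of blocks attached along a given arc a *branch*. Define three weighted volumes:

* $w(\ell)$, for the branches attached along a given arc of length $\ell$;
* $u(x)$, for all ways to attach branches along disjoint subarcs of an interval of length $x$;
* $Z^\circ(x)$, for all ways to do the same on a circle of length $x$.

Extend $u$ and $w$ by zero to negative arguments, and put $W(x)=\int_0^xw$. Then

$$
w(\ell)=\sum_{d>\ell}a_d\,u(d-\ell),\qquad u(x)=1+\int_0^x(w*u)(y)\,dy\qquad(\ell,x\ge0), \tag{4}
$$

$$
Z^\circ(x)=1+x\sum_{j\ge1}\frac1j\,W^{*j}(x)\qquad(x>0). \tag{5}
$$

For the first equation, the initial point of the attaching arc marks the first block of the branch. An interval of length $d-\ell$ remains free on that block. For the second, $y$ is the right endpoint of the last occupied subarc. For (5), distinguish one of the $j$ arcs and choose its initial point. The circle then splits into $j$ pieces, each an arc followed by a gap.

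Now count trees with a distinguished block. By the volume principle,

$$
\sum_{n,p}(n-p)\,\sharp_{n,p}\,\frac{t^n\beta^p}{p!\,(2n-2-2p)!}=\sum_{d\ge1}\frac{a_d}d\,Z^\circ(d). \tag{6}
$$

We also need a convergence bound. Suppose all $a_d\ge0$, and $a_d=0$ for $d>N$. If $w\le c$, then $u(x)\le\sum_jc^jx^{2j}/(2j)!=\cosh(\sqrt c\,x)$. Induction on the height of the trees, with $c=4/N^2$, shows that

$$
\sum_d a_d\le\frac4{N^2\cosh2}\quad\Longrightarrow\quad\text{the series converge and } w\le 4/N^2. \tag{7}
$$

## 3. Solving the tree equations

Write $\widehat w(s)=\int_0^\infty e^{-s\ell}w(\ell)\,d\ell$.

**Proposition 4.** *Let $a\neq0$ be nonnegative and finitely supported, and suppose that the series for $w$ converges to a bounded function. Let $\sigma$ be the unique positive root of $\sigma=\widehat w(\sigma)$. Then*

$$
\sigma=\Phi_0(a,\sigma),\qquad Z^\circ(x)=e^{\sigma x}-x\,\Phi_x(a,\sigma)\quad(x>0).
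$$

*Consequently $Z^\circ(x)=Z(x)$ as formal power series in $a_1,a_2,\dots$.*

**Proof.** By (4), $u$ is nondecreasing. Hence $w$ is nonincreasing on $[0,\infty)$ and has compact support. Therefore $\widehat w$ is entire and is $O(1/|s|)$ in $\operatorname{Re}s\ge0$. Put $D(s)=s-\widehat w(s)$. This function is increasing on the real axis and $D(0)<0$, so $\sigma$ exists and is unique.

*Step 1: a product identity.* Consider the compactly supported distributions $\mathcal D=\delta_0'-w$ and $\mathcal A=\sum_d a_d\delta_d$. Write $F^\vee(x)=F(-x)$. The equations (4) say that

$$
\mathcal D*u=\delta_0,\qquad \mathcal D+\mathcal A*u^\vee\ \text{ is supported in }(-\infty,0].
$$

Convolve the last distribution with $\mathcal D^\vee$, which is also supported in $(-\infty,0]$. Since $u^\vee*\mathcal D^\vee=\delta_0$, we find that $\mathcal D*\mathcal D^\vee+\mathcal A$ is supported in $(-\infty,0]$.

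The same then holds for $\mathcal D*\mathcal D^\vee+\mathcal A+\mathcal A^\vee$. This distribution is even, so it is supported at $0$. Its Laplace transform

$$
D(s)D(-s)+2\sum_da_d\cosh ds
$$

is therefore a polynomial. On the imaginary axis it is $-s^2+O(1)$, so it equals $-s^2$ plus a constant. Evaluating at $s=\sigma$ gives

$$
D(s)D(-s)=\sigma^2-s^2+2\sum_da_d(\cosh d\sigma-\cosh ds).
$$

Thus the entire function $B(s)=D(s)/(s-\sigma)$ satisfies

$$
|B(ik)|^2=1+K(k)\ge1\qquad(k\in\mathbb R). \tag{8}
$$

*Step 2: $B$ has no zeros in $\operatorname{Re}s\ge0$.* For $x\ge 0$ put $v(x)=\int_0^\infty e^{-\sigma y}w(x+y)\,dy$. This function is absolutely continuous, nonincreasing and compactly supported. By Fubini's theorem,

$$
B(s)=1+\frac{\widehat w(\sigma)-\widehat w(s)}{s-\sigma}=1+\widehat v(s).
$$

Integration by parts gives

$$
sB(s)=s+\int_0^\infty(1-e^{-sx})\,(-v'(x))\,dx .
$$

The right side has positive real part when $\operatorname{Re}s>0$. The imaginary axis is covered by (8).

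*Step 3: Fourier inversion.* By Step 2, $B$ has a logarithm that is holomorphic on the closed right half-plane and is $O(1/|s|)$ at infinity. By the Paley–Wiener theorem, $\log B=\widehat\psi$ for some $\psi\in L^2(0,\infty)$.

For large real $s$,

$$
\log B(s)=\log\bigl(1-\widehat w(s)/s\bigr)-\log(1-\sigma/s).
$$

Since $\widehat w(s)/s=\widehat W(s)$, formula (5) and the uniqueness of Laplace transforms give

$$
\psi(x)=-\frac{Z^\circ(x)-1}x+\frac{e^{\sigma x}-1}x=\frac{e^{\sigma x}-Z^\circ(x)}x .
$$

This function is continuous, and $\psi(0+)=\sigma$ by (5). By (8), the Fourier transform of $\psi(|x|)$ is $2\operatorname{Re}\log B(ik)=\log(1+K(k))$, which is integrable. Fourier inversion gives $\psi(x)=\Phi_x(a,\sigma)$ for $x\ge0$. This proves both numerical identities.

*Step 4: formal series.* Fix $N$ and let $a_1,\dots,a_N$ be small and positive, with all other $a_d$ zero. The identities apply by (7), and $\sigma\le\int w\to0$ as $a\to0$. Since $\Phi_x$ is analytic near $(a,\sigma)=(0,0)$, the root $\sigma$ is the solution of (1) given by the analytic implicit function theorem.

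Thus the convergent power series $Z^\circ(x)$ and $Z(x)$ agree on an open subset of $\mathbb R^N$, so their coefficients agree. As $N$ is arbitrary, the formal identity follows. ∎

## 4. Proof of Theorem 1

The first formula is (6) at $\beta=0$, combined with Proposition 4.

For the second formula, note that when $p=0$ a function is a tree on $n$ vertices with an arc $I_e\subset\mathbb T$ assigned to each edge. Adjacent edges must have disjoint arcs.

Let $d>1$ divide $2n-2$, and let $F_d$ be the number of functions fixed by a cyclic shift of order $d$. Choose the set of critical values invariant under translation by $1/d$. A function is fixed precisely when its tree has an automorphism $\theta$ with $I_{\theta(e)}=I_e+1/d$ for every edge $e$.

The arcs are distinct and $n\ge3$, so $\theta$ has order $d$ and generates a group acting freely on the edges. Hence $F_d=0$ unless $n-1=dq$ for an integer $q$, and the centre of a fixed tree is a vertex.

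Such a tree is specified by a translation-invariant family of disjoint arcs at its centre, with one branch for each orbit of arcs. Equivalently, it is specified by branches with $q$ vertices in total, attached to a circle of length $1/d$. The volume of these configurations is $[t^q]Z(1/d)$.

The invariant sets of critical values are the $2q$-element subsets of that circle, and they have volume $d^{-2q}/(2q)!$. Therefore

$$
F_d=d^{2q}(2q)!\,[t^q]Z(1/d).
$$

There are $\varphi(d)$ shifts of order $d$, so Burnside's lemma finishes the proof. ∎

## 5. Proof of Theorem 2

By (6) and Proposition 4, it remains to prove that the block weights are given by (2).

Let $H(b;P_1,P_2,\dots)$ be the generating function of connected simple covers of a disc by surfaces of genus zero. A cover with $n$ sheets, $p$ given branch points and boundary degrees $d_1,\dots,d_l$ has weight

$$
\frac{t^nb^p\,P_{d_1}\cdots P_{d_l}}{p!\,|\mathrm{Aut}|}.
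$$

Write $H_d=\partial H/\partial P_d$, and put

$$
\mathcal E(P,Q)=\frac12\sum_{i,j\ge1}\bigl(P_iP_jQ_{i+j}+Q_iQ_jP_{i+j}\bigr).
$$

The genus zero cut-and-join equation of Goulden and Jackson [GJ] states that

$$
\partial_bH=\mathcal E\bigl(P,(dH_d)_{d\ge1}\bigr),\qquad H(0;P)=tP_1. \tag{9}
$$

Inside a block, the glued circles are disjoint simple closed curves in a disc. So the component of $X$ adjacent to the boundary of the block has genus zero, and each of its other boundary circles is filled by a smaller block.

Marking the outer circle and a point on it gives $dH_d$. A circle of length $j$ can be glued to a block of boundary length $j$ in $j$ ways, so its fillings have total weight $j\cdot a_j/j=a_j$. Hence

$$
a_d=d\,H_d(\beta;a_1,a_2,\dots). \tag{10}
$$

Since $H$ is divisible by $t$, this system has a unique solution in formal power series in $t$.

We solve (10) by the method of characteristics. The link between this cubic Hamiltonian and the Hopf equation is familiar from two-dimensional Yang–Mills theory [GM]. Define $y(b,x)$ parametrically by

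$$
y=2\beta r^2+r(z+z^{-1}),\qquad x=z\exp\bigl(-\beta r(z-z^{-1})+(\beta-b)y\bigr). \tag{11}
$$

We have $x\equiv z\pmod t$, so this defines $y\in\mathbb Q[b,\beta][x^{\pm1}][[t]]$. Its constant term in $x$ is

$$
\operatorname{Res}\,y\frac{dx}x=[z^0]\Bigl(y\cdot\bigl(1-\beta r(z+z^{-1})\bigr)\Bigr)+(\beta-b)\operatorname{Res}\,y\,dy=2\beta r^2-2\beta r^2=0.
$$

We may therefore write $y=\sum_{d\ge1}\bigl(Q_d(b)x^d+P_d(b)x^{-d}\bigr)$.

Differentiating (11) in $b$ at fixed $z$ gives $\partial_by=x\,\partial_x(y^2/2)$. Comparing coefficients, with a dot denoting $d/db$, we obtain

$$
\dot Q_d=d\,\mathcal E_{P_d}(P,Q),\qquad \dot P_d=-d\,\mathcal E_{Q_d}(P,Q). \tag{12}
$$

At $b=0$, (11) becomes $x=z\exp(2\beta^2r^2+2\beta r/z)$. So the only term of $y$ with a positive power of $x$ is $re^{-2\beta^2r^2}x=tx$. Thus $Q(0)=(t,0,0,\dots)$.

Put $\widetilde Q_d(b)=dH_d(b;P(b))$. Then $\widetilde Q(0)=Q(0)$. By (9) and (12),

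$$
\dot{\widetilde Q}_d=d\,\mathcal E_{P_d}(P,\widetilde Q)+d\sum_j j\,\frac{\partial^2H}{\partial P_d\,\partial P_j}\Bigl(\mathcal E_{Q_j}(P,\widetilde Q)-\mathcal E_{Q_j}(P,Q)\Bigr).
$$

All of $P,Q,\widetilde Q$ are divisible by $t$, and $\mathcal E$ is a homogeneous cubic. So if $\widetilde Q\equiv Q\pmod{t^j}$, their $b$-derivatives agree modulo $t^{j+1}$, and hence so do $\widetilde Q$ and $Q$. By induction, $\widetilde Q=Q$.

At $b=\beta$, the substitution $z\mapsto1/z$ preserves $y$ and inverts $x$. Hence $P(\beta)=Q(\beta)=\widetilde Q(\beta)$, and this sequence is the solution $a$ of (10).

Finally, put $b=\beta$, $z=e^{i\vartheta}$ and $x=e^{ik}$. Then (11) becomes Kepler's equation $k=\vartheta-2\beta r\sin\vartheta$, with $y=2\beta r^2+2r\cos\vartheta$. Integration by parts and Bessel's integral give

$$
a_d=\frac1{2\pi}\int_0^{2\pi}y\cos(kd)\,\mathrm dk
=\frac{r}{\pi d}\int_0^{2\pi}\sin\vartheta\,\sin(\vartheta d-2d\beta r\sin\vartheta)\,\mathrm d\vartheta
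=\frac{2r}d\,J_d'(2d\beta r).
$$

This is (2). ∎

## 6. Proof of Theorem 3

From now on all critical values are real, so $a=(t,0,0,\dots)$.

### 6.1. The singularity of the tree series

We adapt the usual Perron–Frobenius analysis of positive systems [FS, §VII.6] to an integral operator.

Let $\Omega=\mathbb T\times[0,1)$ be the space of closed arcs, parametrized by initial point and length, with Lebesgue measure. Let $\mathcal B$ be the Banach space of bounded measurable complex functions on $\Omega$, with the supremum norm. Put $\langle f_1,f_2\rangle=\int_\Omega f_1f_2$. Let $\chi$ be the indicator that a list of arcs is pairwise disjoint. For $w\in\mathcal B$, define

$$
\mathcal Z_k(w)(I_1,\dots,I_k)=\sum_{j\ge0}\frac1{j!}\int_{\Omega^j}\chi(I_1,\dots,I_k,J_1,\dots,J_j)\prod_{i=1}^jw(J_i)\,dJ_i .
$$

This is an entire function of $w$, and $|\mathcal Z_k(w)|\le\exp\|w\|_{L^1}$. Its derivative in a direction $f$ is obtained by integrating $\mathcal Z_{k+1}(w)$ against $f$ in one variable.

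Regard the branch series as a function $w_t(I)=w(|I|)$ on $\Omega$. Then

$$
w_t=t\,\mathcal Z_1(w_t),\qquad V(t):=\sum_n\frac{n\,\sharp_n\,t^n}{(2n-2)!}=t\,\mathcal Z_0(w_t). \tag{13}
$$

Each coefficient of $w_t$ is nonnegative and is largest on arcs of length $0$. So the $\mathcal B$-valued series $w_t$ has the same radius of convergence as the scalar series $w(0)$. For now, *define* $\rho$ to be this radius; it is identified in Section 6.2. By (7), $\rho\ge4/\cosh2>1$.

Let $M_t$ be the integral operator with the bounded symmetric kernel $t\mathcal Z_2(w_t)$. It is Hilbert–Schmidt and maps $L^2(\Omega)$ boundedly into $\mathcal B$. Hence, if $1\pm M_t$ is invertible on $L^2$, it is also invertible on $\mathcal B$.

For $t>0$ the kernel is at least $t\chi(I,J)$. Any two arcs can be linked through two short arcs with consecutive arcs disjoint, so $M_t^3$ has a strictly positive kernel. Apply the Perron–Jentzsch theorem to $M_t^3$. Since $M_t$ is self-adjoint, its $L^2$ norm $\lambda(t)$ is a simple eigenvalue with a positive eigenfunction, and all other eigenvalues have smaller modulus.

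**Lemma 5.**

(a) *We have $\rho\le6$, the series $w_t$ converges absolutely for $|t|\le\rho$, and $\lambda(\rho)=1$.*

(b) *The functions $w_t$ and $(1\pm M_t)^{-1}$ extend analytically near every $t\ne\rho$ with $|t|\le\rho$.*

(c) *Let $\phi>0$ satisfy $M_\rho\phi=\phi$ and $\langle\phi,\phi\rangle=1$. Define the positive constants*

$$
\alpha=\langle\phi,w_\rho\rangle,\qquad \nu=\rho\int_{\Omega^3}\mathcal Z_3(w_\rho)\,\phi^{\otimes3},\qquad c=\sqrt{2\alpha/\nu}.
$$

*Near $t=\rho$, both $w_t$ and $\lambda(t)$ are analytic functions of $\varepsilon=\sqrt{1-t/\rho}$, and*

$$
w_t=w_\rho-c\,\varepsilon\,\phi+O(\varepsilon^2),\qquad \lambda(t)=1-\nu c\,\varepsilon+O(\varepsilon^2). \tag{14}
$$

**Proof.** (a) For $0<t<\rho$, differentiating (13) gives $(1-M_t)\,t\partial_tw_t=w_t$. Pairing with the positive eigenfunction shows that $\lambda(t)<1$. Also

$$
\lambda(t)\ge\langle1,M_t1\rangle\ge t\int_{\Omega^2}\chi=t/6,
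$$

so $\rho\le6$.

Let $\sigma(t)$ be the root in Proposition 4. For $1\le t<\rho$, restricting the integral $\Phi_0$ to $|k|\le\sigma$ gives

$$
\sigma=\Phi_0(t,\sigma)\ge\frac\sigma\pi\log\Bigl(1+\frac{\cosh\sigma-1}{\sigma^2}\Bigr).
$$

Hence $\sigma(t)$ is bounded as $t\uparrow\rho$. Moreover $\|w_t\|_{L^1}\le e^\sigma\widehat w(\sigma)=\sigma e^\sigma$ and $w_t\le t\exp\|w_t\|_{L^1}$, so $w_t$ is bounded too. Positivity of the coefficients now gives absolute convergence for $|t|\le\rho$.

By continuity, $\lambda(\rho)\le1$. If $\lambda(\rho)<1$, the implicit function theorem applied to (13) would continue $w_t$ analytically through $\rho$. This contradicts Pringsheim's theorem for the series $w(0)$.

(b) For disjoint arcs $I,J$, the coefficients of $t$ and $t^2$ in $M_t(I,J)$ are positive, and the others are nonnegative. Therefore $|M_t(I,J)|<M_\rho(I,J)$ for $|t|\le\rho$, $t\neq\rho$.

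Let $L$ be the operator with kernel $|M_t(I,J)|$. It is compact and self-adjoint with nonnegative kernel, so there is a nonzero $f\ge0$ with $Lf=\|L\|f$. Then

$$
\|L\|\langle\phi,f\rangle=\langle\phi,Lf\rangle<\langle\phi,M_\rho f\rangle=\langle\phi,f\rangle .
$$

Thus $\|M_t\|\le\|L\|<1$. So $1\pm M_t$ is invertible, and the implicit function theorem applies to (13).

(c) Write $w=w_\rho+\xi\phi+\eta$ with $\langle\phi,\eta\rangle=0$. At $(\rho,w_\rho)$, the derivative of $w-t\mathcal Z_1(w)$ with respect to $(t,\eta)$ is

$$
(\dot t,\dot\eta)\mapsto-\dot t\,w_\rho/\rho+(1-M_\rho)\dot\eta .
$$

This is an isomorphism onto $\mathcal B$, because $1-M_\rho$ is invertible on $\phi^\perp$ and $\alpha\neq0$. So the nearby solutions of $w=t\mathcal Z_1(w)$ form an analytic curve parametrized by $\xi$.

Since $(1-M_\rho)\phi=0$, both $t-\rho$ and $\eta$ are $O(\xi^2)$ on this curve. Pairing the equation with $\phi$ and expanding gives

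$$
\alpha\,(1-t/\rho)=\tfrac12\nu\,\xi^2+O(\xi^3).
$$

As $t\uparrow\rho$, the solution $w_t$ lies on this curve and has $\xi<0$. Hence $\xi=-c\varepsilon+O(\varepsilon^2)$ is analytic in $\varepsilon$.

The eigenvalue $\lambda$ is simple, so it is analytic in $\varepsilon$ as well. First-order perturbation gives $\lambda=1+\langle\phi,(M_t-M_\rho)\phi\rangle+O(\varepsilon^2)=1+\nu\xi+O(\varepsilon^2)$. ∎

We will use the transfer theorem [FS, Chapter VI] in the following form. Suppose a function is analytic at all points of $|t|\le\rho$ other than $\rho$. Suppose also that near $\rho$ it is a meromorphic function of $\varepsilon$ plus a constant multiple of $\log\varepsilon$. Then its coefficient asymptotics can be computed term by term, using

$$
[t^n]\,\varepsilon^{-j}=\frac{n^{j/2-1}\rho^{-n}}{\Gamma(j/2)}\bigl(1+O(n^{-1})\bigr),\qquad [t^n]\log\varepsilon=-\frac{\rho^{-n}}{2n}. \tag{15}
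$$

Nonnegative even powers of $\varepsilon$ contribute nothing.

### 6.2. Genus zero and the constants

By (13) and (14),

$$
V(t)=V(\rho)-\alpha c\,\varepsilon+O(\varepsilon^2).
$$

Lemma 5 and (15) now give the asymptotic formula for $\sharp_n$, with $\Lambda=\alpha c>0$. We check that $\rho$ and $\Lambda$ are the constants stated in the theorem.

Apply the implicit function theorem to $\sigma=\int_\Omega e^{-\sigma|I|}w_t(I)\,dI$. It shows that $\sigma'(t)>0$ on $(0,\rho)$. With $\sigma_*:=\sigma(\rho)$, it also gives

$$
\sigma(t)=\sigma_*-c_1\varepsilon+O(\varepsilon^2),\qquad c_1>0 .
$$

Moreover, $\sigma(0+)=0$. By Proposition 4, $T(\sigma(t))=t=\rho(1-\varepsilon^2)$. It follows that $T'>0$ on $(0,\sigma_*)$, and

$$
T(\sigma_*)=\rho,\qquad T'(\sigma_*)=0,\qquad T''(\sigma_*)=-2\rho/c_1^2 .
$$

Finally, compare the coefficients of $\varepsilon$ in $V=t\bigl(e^\sigma-\Phi_1(t,\sigma)\bigr)$. This gives

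$$
\alpha c=\rho\,c_1\bigl(e^{\sigma_*}-\partial_\sigma\Phi_1(\rho,\sigma_*)\bigr),
$$

which is the stated value of $\Lambda$.

### 6.3. Higher genus

In Section 2.1, $X$ now consists of $n$ one-sheeted discs. So a cover of genus $g$ is a connected multigraph $\Gamma$ with $n$ vertices and $n+g-1$ edges, with an arc assigned to each edge. The arcs of the half-edges at each vertex must be pairwise disjoint. In particular, a multigraph with a loop has no admissible assignment. By the volume principle,

$$
G_g(t):=\sum_n\frac{h_{g,n}\,t^n}{(2n+2g-2)!}=\sum_{\Gamma:\ b_1(\Gamma)=g}\frac{t^{|V(\Gamma)|}}{|\mathrm{Aut}\,\Gamma|}\int_{\Omega^{E(\Gamma)}}\prod_{v}\chi(\text{arcs at }v).
$$

We use Wright's decomposition of graphs with a fixed first Betti number [W]. First delete leaves repeatedly. A remaining vertex of degree $k$, together with the trees removed from it, has weight $t\mathcal Z_k(w_t)$.

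**Genus one.** What remains is a cycle of some length $j\ge2$, with $2j$ automorphisms. Hence

$$
G_1(t)=\sum_{j\ge2}\frac{\operatorname{tr}M_t^j}{2j}=-\frac12\log{\det}_2(1-M_t).
$$

Here $\det_2$ is the regularized determinant. It is analytic on Hilbert–Schmidt operators, and $\det_2(1-M)=\prod_i(1-\lambda_i)e^{\lambda_i}$, where the $\lambda_i$ are the eigenvalues of $M$ [S, Chapter 9].

By Lemma 5, this determinant does not vanish for $|t|\le\rho$, $t\ne\rho$. At $\rho$ it has a simple zero as a function of $\varepsilon$. So $G_1+\frac12\log\varepsilon$ is analytic in $\varepsilon$, and (15) gives the formula for $h_{1,n}$.

**Genus $g\ge2$.** Suppress the remaining vertices of degree two. The result is one of finitely many connected multigraphs $\Gamma_0$ of minimum degree at least three. It has at most $3g-3$ edges, with equality exactly when it is trivalent.

To compute the contribution of $\Gamma_0$, place $t\mathcal Z_k(w_t)$ at each vertex of degree $k$. Contract along each edge with

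$$
1+M_t+M_t^2+\cdots=(1-M_t)^{-1},
$$

and divide by $|\mathrm{Aut}\,\Gamma_0|$. The term $1$ means that the two half-edges carry the same arc.

The identity $(1-M_t)^{-1}-1=M_t+M_t(1-M_t)^{-1}M_t$ shows that the remaining terms together have a bounded kernel. By Lemma 5, this kernel is analytic on $|t|\le\rho$ away from $\rho$, and meromorphic in $\varepsilon$ at $\rho$. Separating the simple eigenvalue $\lambda(t)$ and using (14), we get

$$
(1-M_t)^{-1}=1+\frac{\phi\otimes\phi}{\nu c\,\varepsilon}+O(1), \tag{16}
$$

where $O(1)$ denotes a uniformly bounded kernel.

Each edge therefore contributes at most a simple pole in $\varepsilon$, and only trivalent graphs contribute to the leading term. In that term, each of the $2g-2$ vertices gives a factor $\nu$, and each of the $3g-3$ edges gives $(\nu c\varepsilon)^{-1}$. Since $\nu c^3=2\alpha c=2\Lambda$,

$$
G_g(t)=\mu_g\,(2\Lambda)^{1-g}\,\varepsilon^{3-3g}\bigl(1+O(\varepsilon)\bigr).
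$$

Now (15) gives the formula for $h_{g,n}$.

### 6.4. Topological types

The surface $C/\tau$ consists of the discs of $X$ glued along arcs. The gluings preserve the boundary orientations. So, relative to the orientations of the discs, each edge acts as a twisted band. Deleting leaves does not change the surface.

For $g\ge2$, the surface is therefore determined by $\Gamma_0$, the cyclic orders of the arcs at its vertices, and the parities of the lengths of the paths that form its edges. We repeat the computation of Section 6.3 with these data prescribed.

Prescribing the parity of an edge replaces $(1-M_t)^{-1}$ by

$$
\tfrac12\bigl((1-M_t)^{-1}\pm(1+M_t)^{-1}\bigr).
$$

Since $-1$ is not an eigenvalue of $M_\rho$, this halves the polar term in (16). Prescribing the cyclic order at a trivalent vertex replaces $\nu$ by $\nu/2$, because the integrand defining $\nu$ is symmetric in the three arcs.

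The transfer theorem applies to each of these refined series by Lemma 5. So for each trivalent $\Gamma_0$, all choices of cyclic orders and twists have the same leading asymptotics, proportional to $1/|\mathrm{Aut}\,\Gamma_0|$. Non-trivalent graphs are negligible. This is the stated limit law.

For $g=1$, even cycles give annuli and odd cycles give Möbius bands. The difference of their generating functions is $-\frac12\log\det_2(1+M_t)$. It is analytic in $\varepsilon$ at $\rho$ and has no other singularity in $|t|\le\rho$. Hence its coefficients are $O(n^{-3/2}\rho^{-n})$, and each type has limiting probability $1/2$.

Finally, a thickened graph is orientable exactly when each of $g$ basic cycles carries an even number of twists. In the limit law this has probability $2^{-g}$. ∎
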